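\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\sgn}{\operatorname{sign}}

\title{How Many Interviews Does Interim Stability Require?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is interim stable if every matched pair has interviewed and no pair blocks when unknown values are replaced by their expectations. Babaioff, Gil and Romm showed that when agents are ex-ante equivalent, $2n+O(\log^3 n)$ interviews in $O(\log^3 n)$ rounds suffice in expectation. They asked whether linear and polylogarithmic bounds hold in every market. We find the optimal costs in their setting and answer both questions in the negative. With ex-ante equivalent agents, the optimal expected number of interviews is $2n-\frac{2}{\sqrt{3\pi}}\sqrt n+o(\sqrt n)$ in a balanced market and $2n+o(\sqrt n)$ in an unbalanced one. The optimal expected number of rounds is $\log_2 n+O(\log\log n)$, and one algorithm attains both bounds. For general priors, we construct markets in which every algorithm needs $n^{1+\varepsilon}$ interviews and $n^{\varepsilon}$ rounds, for an absolute constant $\varepsilon>0$. In contrast, a scheduler who knew the outcomes in advance would need only $O(n)$ interviews in any market.
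\end{abstract}

\section{Introduction}

A clearinghouse that runs Deferred Acceptance (DA) \cite{GS62} asks its participants for rankings. In markets such as medical residency, those rankings come out of a long and expensive interview season. Ashlagi, Chen, Roghani and Saberi \cite{ACRS} study how short that season can be made if the goal is an \emph{interim-stable} matching. In such a matching all partners have met, and no two agents wish to deviate given what they have learned.

Babaioff, Gil and Romm \cite{BGR} analyze adaptive schedules in \emph{bilaterally ex-ante equivalent} markets, where all potential partners look equally good before any interview. With $n$ applicants and $m\ge n$ positions, their algorithms use $2n+O(\log^3 n)$ interviews and $O(\log^3 n)$ rounds in expectation. Their main open problem is whether $O(n)$ interviews suffice without ex-ante equivalence. They also ask whether polylogarithmically many rounds always suffice.

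We sharpen both of their bounds, prove matching lower bounds, and show that neither guarantee extends to all markets.

\subsection{Overview of the Results}

Our first result determines both costs under ex-ante equivalence. Logarithms are to base $2$, and error terms are uniform in $m$ and in the priors.

\begin{theorem}\label{thm:eq}
Consider a bilaterally ex-ante equivalent instance with $n$ applicants and $m\ge n$ positions, and let $c_0=2/\sqrt{3\pi}\approx0.651$.
\begin{enumerate}
\item[(a)] The algorithm of Section~\ref{sec:alg} always outputs an interim-stable matching. Its expected number of interviews is at most $2n-(c_0-o(1))\sqrt n$ if $m=n$, and at most $2n+O(\log n)$ if $m>n$. Its expected number of rounds is at most $\log n+O(\log\log n)$. With high probability every agent has $O(\log n)$ interviews.
\item[(b)] Every algorithm that always outputs an interim-stable matching uses in expectation at least $2n-(c_0+o(1))\sqrt n$ interviews if $m=n$, and at least $2n-o(\sqrt n)$ if $m>n$. It uses at least $\log n-O(\log\log n)$ rounds in expectation.
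\end{enumerate}
\end{theorem}

A balanced market therefore needs fewer than two interviews per applicant in expectation, and a single extra position removes the saving. The saving comes from postponing the choice of the proposing side. It is consistent with the lower bound of \cite{BGR}, which concerns the worst run of an algorithm.

Our second and main result concerns arbitrary priors.

\begin{theorem}\label{thm:gen}
There is a constant $\varepsilon>0$ such that for every sufficiently large $n$ there is an instance with $n$ applicants and $n$ positions with the following property. Every algorithm that outputs an interim-stable matching with probability at least $1/2$ uses at least $n^{1+\varepsilon}$ interviews and at least $n^\varepsilon$ rounds in expectation.
\end{theorem}

The instance satisfies all the distributional assumptions of \cite{BGR}. It is built from six submarkets that wait for one another. Which interviews matter in each of them depends on the outcomes in the others, so whichever is resolved first is wasted with constant probability. Nesting this structure multiplies the waste.

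The difficulty lies in finding the right interviews, since a small sufficient set exists.

\begin{proposition}\label{prop:cert}
In every instance with $n$ applicants and $m\ge n$ positions, one can choose, as a function of the realized values, a set of interviews of expected size $O(n)$ that supports an interim-stable matching.
\end{proposition}

\subsection{Discussion and Open Problems}

Theorem~\ref{thm:gen} rules out $O(n)$ interviews, and even $n\cdot\mathrm{polylog}\,n$, but it does not determine the worst-case exponent. Our $\varepsilon$ is very small, and we know no general upper bound of smaller order than $n^2$. In our instance, agents also disagree ex ante about the other side. We do not settle whether $O(n)$ interviews suffice when each side agrees on a prior ranking, a case for which \cite{BGR} report encouraging simulations.

\subsection{Additional Related Work}

When prior values are common to all agents on a side and the noise is i.i.d.\ and symmetric, \cite{ACRS} achieve $O(\log^2 n)$ interviews per agent. Signaling achieves interim stability with few interviews in random markets \cite{AASY}. The quadratic query lower bound of \cite{GNOR} concerns preferences that are unknown at the start. It does not apply here, because our algorithms know all the priors.

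We use several existing ideas. Stage~2 of our algorithm is essentially the parallel phase of \cite{BGR}. Circular waiting for information is the \emph{information deadlock} of Immorlica, Leshno, Lo and Lucier \cite{ILLL}. The simulation of comparator circuits by stable matchings is due to Mayr and Subramanian \cite{MS}; see also \cite{CFL}. Our nodes are routers of the kind studied in abelian networks \cite{BL}. Iterating a small gadget is a standard way to separate decision trees from certificates; see, e.g., \cite{KRS}. The additional task here is to make the same agents serve many alternative computations, so that the cost grows faster than the market.

\paragraph{Organization}
Section~\ref{sec:model} recalls the model. Sections~\ref{sec:eq}, \ref{sec:gen} and~\ref{sec:cert} prove Theorem~\ref{thm:eq}, Theorem~\ref{thm:gen} and Proposition~\ref{prop:cert}, and Section~\ref{sec:end} concludes. The proofs of the lemmas appear in the appendices.

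\section{Preliminaries}\label{sec:model}

\subsection{Model}

We use the model of \cite{BGR}. There is a set $\cA$ of $n$ applicants and a set $\cP$ of $m\ge n$ positions. Each agent has a value for each agent on the other side. Values are drawn independently from known continuous priors with bounded non-negative support, and each exceeds its mean with probability $1/2$. An \emph{interview} reveals the two values of one pair. An agent \emph{likes} a partner it has interviewed if its value exceeds the prior mean. An instance is \emph{bilaterally ex-ante equivalent} if all the applicants' priors have one mean and all the positions' priors have one mean.

A \emph{round} is a set of interviews with no agent in common. Algorithms may be adaptive, randomized and computationally unbounded. When convenient, we draw all values in advance and order the interviews within a round arbitrarily.

\subsection{Matchings and Interim Stability}

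An agent's \emph{interim utility} for a partner is the realized value if they have interviewed, and the prior mean otherwise. Any partner is better than none. A pair \emph{blocks} a matching if both of its members strictly prefer each other, in interim utility, to their assignments. A matching is \emph{interim stable} if all its pairs have interviewed and no pair blocks it.

We use two facts about ordinary markets with strict preferences.
\begin{itemize}
\item[(F1)] Even with incomplete lists, a stable matching exists, and all stable matchings match the same set of agents \cite{GS62,GS85}.
\item[(F2)] There is a constant $C$ such that a market with $n$ agents on each side has at most $C^n$ stable matchings \cite{KOW}.
\end{itemize}

\section{Minimizing Interviews and Rounds under Ex-Ante Equivalence}\label{sec:eq}

In this section the instance is bilaterally ex-ante equivalent. We present the algorithm and then state the lemmas that make up Theorem~\ref{thm:eq}.

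\subsection{The Three-Stage Algorithm}\label{sec:alg}

The algorithm designates one side as \emph{proposers} and the other as \emph{receivers}. It aims to match every proposer to a receiver she likes.

\paragraph{Stage 1: choosing a side.}
If $m>n$, the applicants propose and this stage is skipped. If $m=n$, all agents start out active, and we run $t_1=1+\lceil\log\log n\rceil$ rounds. Each round interviews a perfect matching of the active agents that consists of new pairs. The stage ends early if there is no such matching. A pair becomes inactive if at least one of its members likes the other. At the end, the side with more likes proposes, and every proposer who liked someone is matched to that receiver.

\paragraph{Stage 2: parallel search.}
While the unmatched proposers can all be assigned distinct unmatched receivers whom they have not met, hold these interviews in one round. Match each proposer who likes her receiver. Stop if all proposers are matched.

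\paragraph{Stage 3: exchanges.}
The \emph{reserve} consists of the pairs from the very first round in which the proposer liked the receiver but was not liked in return. These pairs are matched, and their members have met no one else. Each unmatched proposer starts a \emph{chain}, which is assigned its own unmatched receiver as a \emph{target}. In parallel, each chain repeats the following step, which takes at most two rounds.
\begin{enumerate}
\item The chain's unmatched proposer interviews the receiver of an unused reserve pair. If she likes it, the receiver keeps whichever of the two proposers it values more.
\item If the reserve proposer was displaced, she interviews the target. If she likes it, they are matched and the chain ends.
\end{enumerate}
If the reserve runs out, interview all remaining pairs and run DA. We call this the \emph{fallback}.

\subsection{Proof of Theorem~\ref{thm:eq}}

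An interview in Stage~1 makes progress for both sides at once. That stage conducts about $4n/3$ interviews, after which one side leads by order $\sqrt n$ likes. Stage~3 handles only $O(\log n)$ proposers in expectation.

\begin{lemma}\label{lem:upper}
The three-stage algorithm has the guarantees of Theorem~\ref{thm:eq}(a).
\end{lemma}

For the lower bounds, call an agent \emph{content} if it is matched to a partner it likes. Let $S_\cA$ and $S_\cP$ be the sets of applicants and positions that are not content. In an interim-stable matching,
\begin{equation}\label{eq:biclique}
\text{every pair in $S_\cA\times S_\cP$ has interviewed,}
\end{equation}
since any other such pair would block. So one side must be almost entirely content. We show that no algorithm can keep both sides in contention for much more than $4n/3$ interviews.

\begin{lemma}\label{lem:lowint}
Every algorithm that always outputs an interim-stable matching satisfies the interview bounds of Theorem~\ref{thm:eq}(b).
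\end{lemma}

\begin{lemma}\label{lem:lowround}
Every such algorithm uses at least $\log n-O(\log\log n)$ rounds in expectation.
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:eq}, and together they give Theorem~\ref{thm:eq}.

\section{A Superlinear Lower Bound for General Instances}\label{sec:gen}

We first pass to an ordinal model and describe the basic components (Sections~\ref{sec:fail} and~\ref{sec:comp}). We then present the deadlock and its recursive version (Sections~\ref{sec:ring} and~\ref{sec:cells}), realize the recursion as a market (Section~\ref{sec:modules}), and count interviews (Section~\ref{sec:count}). The lemmas are proved in Appendix~\ref{app:gen}.

\subsection{Markets with Failures}\label{sec:fail}

A \emph{market with failures} has strict, incomplete, mutual preference lists. Some listed pairs are \emph{noisy}. Each noisy pair \emph{fails} independently with probability $\varphi$, and a failed pair is deleted from both lists.

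\begin{lemma}\label{lem:reduce}
Consider a market with failures that has $n$ agents in total. Suppose that every applicant in a noisy pair has a list of length at most $\ell$, where $\varphi(\ell+2)\le1/32$. Then there is an instance with $n$ applicants and $n$ positions, containing these agents, such that:
\begin{enumerate}
\item[(i)] interviewing a noisy pair reveals whether it failed, and interviews reveal nothing else about failures;
\item[(ii)] every interim-stable matching restricts to a stable matching of the market after failures.
\end{enumerate}
\end{lemma}

\subsection{Wires, Nodes and Blocks}\label{sec:comp}

A \emph{wire} $w$ consists of an applicant $a(w)$ and a position $p(w)$. The applicant ranks $p(w)$ first, and the position ranks $a(w)$ last. The wire is \emph{off} if they are matched to each other, and \emph{on} otherwise. A wire is an output of at most one component, which supplies the rest of the list of $p(w)$. It is an input of at most one other component, which supplies the rest of the list of $a(w)$.

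In a stable matching, $p(w)$ is always matched. So a wire that is on takes one applicant from the first component and releases one into the second. A stable matching restricts to a stable matching of each component, provided that we regard off inputs as absent and off outputs as unmatched.

A \emph{node} has an ordered list of outputs. Every input applicant lists the output positions in this order, and every output position lists the input applicants in some fixed order. Stability implies that if $k$ inputs are on, then exactly the first $k$ outputs are on, or all of them if there are fewer than $k$. A node with two inputs and two outputs computes their OR and their AND. Hence nodes compute any monotone formula in which each occurrence of a variable has its own wire.

All noisy pairs lie in \emph{blocks}. A block has parameters $B\ge R$ and $L$, and contains the following agents.
\begin{itemize}
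\item Applicants $a_1,\dots,a_{B+LR}$, and applicants $g_{e,t}$ for $1\le e\le L$ and $1\le t\le R$. The applicants $a_1,\dots,a_B$ are always present, and all others are inputs. The inputs of \emph{epoch} $e\ge1$ are the $g_{e,t}$ and the $a_h$ with $B+(e-1)R<h\le B+eR$.
\item Internal positions $p_1,\dots,p_B$, outputs $o_{e,t}$ for $0\le e\le L$ and $1\le t\le R$, and one private output for each applicant. The private output of $g_{e,t}$ is written $\bar o_{e,t}$.
\end{itemize}
The lists, from best to worst, are as follows.
\begin{itemize}
\item $a_h$: for each $e=0,\dots,L$ with $1\le h-eR\le B$, the positions $p_{h-eR},o_{e,1},\dots,o_{e,R}$; then her private output.
\item $g_{e,t}$: the positions $p_1,\dots,p_B,\bar o_{e,t}$.
\item $p_s$: for each $e=L,\dots,1$, the applicants $a_{s+eR},g_{e,1},\dots,g_{e,R}$; then $a_s$.
\item Each output: the applicants who list it, by increasing index.
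\end{itemize}
For $e\ge1$, the $B$ pairs $(a_{s+eR},p_s)$ are noisy and form the \emph{batch} of epoch $e$. When $LR\le B$, a block has only $O(B)$ agents but $LB$ noisy pairs.

\begin{lemma}\label{lem:block}
In every stable matching of a block, the numbers of on inputs and on outputs are equal. Suppose further that exactly the inputs of epochs $1,\dots,e$ are on, and that $F<R$ pairs in the batch of epoch $e$ fail. Then $o_{e,t}$ is on iff $t\le F$, and $\bar o_{e,t}$ is on iff $t>F$. Moreover, at least $B-R$ pairs of this batch are matched.
\end{lemma}

\subsection{A Deadlock on Six Sites}\label{sec:ring}

Let $z_v=(-1)^v$ for $v\in\mathbb Z_6$. A \emph{routing} is a choice of $\nxt(v,\sigma)\in\{v-1,v+1\}$ for each site $v$ and sign $\sigma\in\{-,+\}$. It defines the equations
\begin{equation}\label{eq:ring}
\delta_v=\Phi(\delta)_v:=z_v+\tfrac23\sum_{w:\ \nxt(w,\sgn\delta_w)=v}\delta_w\qquad(v\in\mathbb Z_6).
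\end{equation}
A term with $\delta_w=0$ contributes nothing. Each site uses only one of its two pointers, and which one depends on the pointers of the other sites.

\begin{lemma}\label{lem:ring}
The map $\Phi$ is a $\frac23$-contraction in $\ell_1$. Its unique fixed point $\delta$ satisfies $\|\delta\|_1\le18$, $\sum_v\delta_v=0$, and $\delta_v\ne0$ for all $v$. For every $v$ and $\sigma$, some routing gives $\sgn\delta_v=\sigma$.
\end{lemma}

Let $\cS$ be the set of fixed points of the $2^{12}$ routings. By Lemma~\ref{lem:ring}, there is a constant $0<\eta\le1/4$ such that for all distinct $\delta,\delta'\in\cS$,
\begin{equation}\label{eq:eta}
|\delta_v|\ge4\eta\ \text{ for all }v,\qquad\text{and}\qquad \delta'_v\le\delta_v-4\eta\ \text{ for some }v.
\end{equation}

\subsection{Cells and Their Bits}\label{sec:cells}

Let $D$ be a large integer and let $\Gamma=\lceil1152/\eta\rceil+1$. Set
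\begin{gather*}
K_{j,i}=2^{18(D-j)}\,\Gamma^{D-i}\quad(0\le j\le i\le D),\qquad \lambda=(24^DK_{0,0})^2,\\
L=2^D,\qquad R=2\lambda,\qquad B=\lambda^3,\qquad \varphi=\lambda/B.
\end{gather*}
The market consists of \emph{modules} arranged in a complete $6$-ary tree of height $D$. A module of height $j$ has $2^{D-j}$ epochs. Each leaf contains $D+1$ blocks, numbered $0,\dots,D$.

A \emph{cell} is a module together with one of its epochs. We assign to each cell $c$ of height $j$ a set $\Lambda(c)$ of $6^j$ leaf cells and bits $\beta_j(c),\dots,\beta_D(c)$.

A leaf cell $c$ has one batch in each of its blocks. We put $\Lambda(c)=\{c\}$, and $\beta_i(c)=1$ iff more than $\lambda$ pairs fail in its batch in block $i$.

Now let $c=(M,e)$ have height $j\ge1$, and let $M_v$, $v\in\mathbb Z_6$, be the children of $M$. The twelve \emph{subcells} of $c$ are $c_{v,-}=(M_v,2e-1)$ and $c_{v,+}=(M_v,2e)$. Their bits of index $j-1$ define a routing:
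\[
\nxt(v,+)=v+1\iff\beta_{j-1}(c_{v,+})=1,\qquad
\nxt(v,-)=v+1\iff\beta_{j-1}(c_{v,-})=0.
\]
Let $\delta(c)$ be its fixed point. The six subcells $c_{v,\sgn\delta_v(c)}$ are \emph{selected}. We let $\Lambda(c)$ be the union of their sets $\Lambda$. For $i\ge j$, we let $\beta_i(c)$ be the XOR of their bits $\beta_i$. By induction,
\begin{equation}\label{eq:xor}
\Lambda(c)\text{ depends only on blocks numbered below }j,\qquad
\beta_i(c)=\bigoplus_{c'\in\Lambda(c)}\beta_i(c').
\end{equation}

Call the failure pattern \emph{good} if in every batch the number $F$ of failures satisfies $F\le\lambda$ or $\lambda+K_{0,0}\le F<R$. Here $F$ is binomial with mean $\lambda$, so its point masses are $O(\lambda^{-1/2})$, and $\Pr[F\ge R]\le1/\lambda$. A batch therefore violates the condition with probability $O(24^{-D})$. There are $(D+1)12^D$ batches, so the pattern is good with probability $1-o(1)$.

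\subsection{The Modules}\label{sec:modules}

Fix a module $M$ of height $j$. Put $E=2^{D-j}$ and $T=2\sum_{i\ge j}K_{j,i}$. The module has $ET$ inputs and $ET$ outputs. The outputs are divided into \emph{rails} $(e,i,b)$ of $K_{j,i}$ wires each, where $e\le E$, $j\le i\le D$ and $b\in\{0,1\}$. A rail is \emph{true} if $b=\beta_i(M,e)$, and \emph{false} otherwise.

The \emph{canonical order} lists the outputs epoch by epoch. Within an epoch it lists the true rails for $i=D,\dots,j$, and then the false rails for $i=j,\dots,D$. Each rail has a fixed internal order. We will show that the module acts as a node whose outputs are in this random order.

The module consists of a node called the \emph{master}, a \emph{core}, and two gates for each output. The master's inputs are the module's inputs together with the \emph{returned} wires. These are all the wires produced inside the module that are given no other use. The master's outputs are, for $e=1,\dots,E$ in turn:
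\begin{enumerate}
\item the \emph{setup wires} of epoch $e$, which feed the core;
\item a wire $s_w$ for each output $w$ of epoch $e$, by decreasing $i$;
\item a wire $f_w$ for each output $w$ of epoch $e$, by increasing $i$.
\end{enumerate}
In items 2 and 3, the wires of a rail follow its internal order. The core supplies a wire $r_w$ for each output $w$, and the gates compute
\[
w=(r_w\wedge s_w)\vee f_w.
\]

\paragraph{The core of a leaf.}
It consists of the $D+1$ blocks. The setup wires of epoch $e$ are their inputs of epoch $e$. The wires $r_w$ for rail $(e,i,1)$ are the outputs $o_{e,t}$ of block $i$ with $\lambda<t\le\lambda+K_{0,i}$. Those for rail $(e,i,0)$ are the outputs $\bar o_{e,t}$ for the same $t$.

\paragraph{The core at height $j\ge1$.}
It contains the six children, whose rails of index $j-1$ we call \emph{control rails}. Put
\[
K=K_{j-1,j-1},\qquad \kappa=\sum_{i\ge j}K_{j-1,i},\qquad T'=2K+2\kappa,\qquad \Delta=K/32.
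\]
Each child has $2E$ epochs of $T'$ outputs. Our parameters give
\begin{equation}\label{eq:param}
\kappa=2^{17}T,\qquad 36\kappa\le\eta\Delta.
\end{equation}

For each $v\in\mathbb Z_6$ there is a node, \emph{site} $v$, with $3ET'$ outputs. The outputs whose index is divisible by $3$ are \emph{sensors}. The others are the inputs of $M_v$. The inputs of site $v$ are all control rails of $M_{v-1}$ with $b=1$, all control rails of $M_{v+1}$ with $b=0$, and setup wires. Writing $q=2e-1$, the number of its setup wires in epochs $1,\dots,e$ is
\[
\tfrac32qT'-2qK+z_v\Delta.
\]
This is positive and increasing in $e$. The site has $\frac32(2E-1)T'+2K+z_v\Delta\le3ET'$ inputs in total.

For $\delta\in\cS$, an \emph{$(e,\delta,v)$-sensor} is a sensor of site $v$ whose index lies in
\[
\Big(\tfrac32qT'+\Delta(\delta_v-3\eta),\ \ \tfrac32qT'+\Delta(\delta_v-\eta)\Big].
\]
For an output $w$ in rail $(e,i,b)$, the core computes
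\begin{equation}\label{eq:formula}
r_w=\bigvee_{\delta\in\cS}\ \ \bigvee_{b_0\oplus\dots\oplus b_5=b}\ \ \bigwedge_{v\in\mathbb Z_6}\big(x_v\wedge y_v\big).
\end{equation}
In each term, $x_v$ is an $(e,\delta,v)$-sensor. The wire $y_v$ belongs to rail $(e',i,b_v)$ of $M_v$, where $e'=2e$ if $\delta_v>0$ and $e'=2e-1$ otherwise.

Every occurrence of a variable can be given its own wire. Indeed, each formula has at most $2^{17}$ terms. So at most $2^{18}K_{j,i}=K_{j-1,i}$ wires are needed from a child's rail of index $i$. At most $2^{17}T=\kappa$ sensors are needed per site and epoch. By \eqref{eq:param}, each interval above contains at least $\kappa$ sensors, and intervals of different epochs are disjoint.

\begin{lemma}\label{lem:module}
Suppose that the failure pattern is good, and that $x$ inputs of a module $M$ are on in a stable matching.
\begin{enumerate}
\item[(a)] Exactly the first $x$ outputs of $M$ in the canonical order are on.
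\item[(b)] If $(e-1)T<x<eT$, then every batch of every cell in $\Lambda(M,e)$ has at least $B-R$ matched pairs.
\end{enumerate}
\end{lemma}

The root has a single cell $c^*$ and $T=2$ inputs. We keep one input permanently on by deleting its position, and we leave the other off. Then part (b) applies to $c^*$.

\subsection{Proof of Theorem~\ref{thm:gen}}\label{sec:count}

Each block has $O(B)$ agents. Apart from its blocks and its children, a module has $O(2^DK_{0,0})=O(B)$ agents. The market therefore has $O((D+1)6^DB)=2^{O(D)}$ agents.

Given $n$, take the largest $D$ for which the market has at most $n$ agents, and add agents with empty lists until it has exactly $n$. Then $D=\Theta(\log n)$ and $n=O((D+1)6^DB)$. Applicants in noisy pairs have lists of length $O(LR)=o(1/\varphi)$, so Lemma~\ref{lem:reduce} turns the market into an instance. Fix an algorithm for it that succeeds with probability at least $1/2$.

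For a batch, let $Z$ be the conditional probability, given the interviews so far, that more than $\lambda$ of its pairs fail. The batch is \emph{exposed} once $Z$ has left $[1/3,2/3]$ or $B/2$ of its pairs have interviewed. A leaf cell is \emph{open} once one of its batches is exposed. A cell $c$ is \emph{complete} once every cell in $\Lambda(c)$ is open. Let $W_j$ be the expected number of complete cells of height $j$ when the algorithm stops.

Opening a leaf cell is expensive.

\begin{lemma}\label{lem:expose}
For large $D$, every batch has $Z\in[1/4,3/4]$ up to and including the moment it is exposed. The expected number of interviews is $\Omega(BW_0)$.
\end{lemma}

Completing a cell requires completing its six selected subcells. The first subcell to be completed is, with constant probability, not among them.

\begin{lemma}\label{lem:waste}
For $1\le j\le D$, we have $W_{j-1}\ge(6+\rho)W_j$, where $\rho=4^{-12}$.
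\end{lemma}

Suppose that the pattern is good and the algorithm succeeds. By Lemmas~\ref{lem:reduce} and~\ref{lem:module}, each batch of each cell in $\Lambda(c^*)$ has at least $B-R\ge B/2$ matched pairs. All of these pairs have interviewed, so $c^*$ is complete. Hence $W_D\ge1/2-o(1)$. By Lemmas~\ref{lem:expose} and~\ref{lem:waste}, the expected number of interviews is
\[
\Omega\big(B(6+\rho)^D\big)=\Omega\Big(n\cdot\frac{(1+\rho/6)^D}{D+1}\Big).
\]
Since $D=\Theta(\log n)$, this is at least $n^{1+\varepsilon}$ for some constant $\varepsilon>0$ and all large $n$. A round has at most $n$ interviews, which gives the bound on rounds.\qed

\section{Certifying Interim Stability}\label{sec:cert}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
Define a \emph{capped} value as the minimum of the realized value and its prior mean. Let each agent rank partners by capped value, with ties broken by index. In this proof, ``stable'' refers to these rankings. A pair outside a matching $\mu$ is a \emph{threat} if it would block $\mu$ were its two capped values raised to their means. Let $b(\mu)$ be the number of threats.

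Take a stable $\mu$, and interview its pairs and its threats. A pair that has not interviewed cannot block in interim utility, since it would then be a threat. In each threat, one member ranks its partner in $\mu$ above the other member, but would not do so at the mean. Its realized value for the other member therefore equals the capped value, and is at most its realized value for its partner. So $\mu$ is interim stable, with $n+b(\mu)$ interviews.

To bound $b(\mu)$, change the distribution of each pair so that mutual liking has probability $1/8$ instead of $1/4$. Keep the conditional distributions given this event and given its complement. Write $\Pr'$ for the new product measure.

Fix $\mu$ and the values of its pairs. This determines the threats, and $\mu$ is stable iff none of them blocks. A threat with mutual liking always blocks. So the probability that a given threat does not block is multiplied by $7/6$ under $\Pr'$. Each pair of $\mu$ has likelihood ratio at least $1/2$. Hence
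\[
\E\Big[\sum_{\mu\text{ stable}}(7/6)^{b(\mu)}\Big]\le2^n\sum_\mu{\Pr}'[\mu\text{ is stable}]\le(2C)^n.
\]
The last step uses (F2), and (F1) to restrict to the $n$ matched positions. Jensen's inequality now gives $\E\,b(\mu)=O(n)$ for any choice of a stable $\mu$.
\end{proof}

\section{Conclusion}\label{sec:end}

Under ex-ante equivalence, one algorithm minimizes the expected number of interviews up to $o(\sqrt n)$ and the expected number of rounds up to $O(\log\log n)$. For general priors, a linear number of interviews suffices in hindsight, but finding them can take polynomially more. The main remaining question is where the worst-case cost lies between $n^{1+\varepsilon}$ and $n^2$.

\appendix

\section{Deferred Proofs from Section~\ref{sec:eq}}\label{app:eq}

For a side $X\in\{\cA,\cP\}$, an \emph{$X$-like} is an interview in which the agent from $X$ likes the other agent. Each interview is an $\cA$-like and a $\cP$-like independently with probability $1/2$ each, regardless of the past.

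\subsection{Proof of Lemma~\ref{lem:upper}}

\paragraph{Stability.}
The fallback is clearly correct. Otherwise, the algorithm ends with every proposer matched to a receiver she likes. A proposer can then prefer only receivers whom she interviewed and liked. Each such receiver has rejected or released her in favor of someone at least as good, and receivers only trade up. So no pair blocks.

\paragraph{Rounds.}
After $t$ rounds, each agent has met at most $t$ others. Any $r$ agents on one side can then be assigned distinct new partners from any $f\ge\max\{r,2t\}$ agents on the other side. To check Hall's condition, note that a nonempty set of size at most $t$ has at least $f-t\ge t$ possible partners, and a larger set has all $f$.

Now let $t$ be the number of rounds in Stages~1 and~2. Each round of Stage~2 matches each unmatched proposer with probability $1/2$. So
\[
\Pr[t>t_1+s]\le n2^{-s}\quad\text{for integers }s\ge0,\qquad \E t\le\log n+O(\log\log n).
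\]
Stage~3 is reached only if fewer than $2t$ receivers are unmatched. In that case there are fewer than $2t$ chains, and $m-n<2t$.

All interviews in Stage~3 are between new pairs. In each step there is mutual liking with probability $1/4$, and this displaces the reserve proposer. She then likes the target with probability $1/2$. So each step ends its chain with probability at least $1/8$. Stage~3 thus uses $O(\E t)=O(\log n)$ interviews and $O(\log\E t)=O(\log\log n)$ rounds in expectation.

Except with probability $e^{-\Omega(m)}$, we have $t<m/1000$. If Stage~3 is then reached, we have $m\le2n$ and there are at most $n/250$ chains. By Chernoff bounds, the reserve has at least $n/5$ pairs and these chains take fewer than $n/5$ steps in total, except with probability $e^{-\Omega(n)}$. So the fallback has probability $e^{-\Omega(m)}$. It costs at most $nm$ interviews and $m$ rounds, which is negligible in expectation.

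The same tail bounds show that there are $O(\log n)$ rounds with high probability. This also bounds the number of interviews of each agent.

\paragraph{Interviews.}
In expectation, Stage~2 uses at most two interviews per proposer unmatched at its start. This settles the case $m>n$.

For $m=n$, let $L_\cA$ and $L_\cP$ count the likes of each side in Stage~1. That stage has $\E[L_\cA+L_\cP]$ interviews in expectation. Stages~1 and~2 together therefore use at most
\[
\E[L_\cA+L_\cP]+2\,\E\big[n-\max\{L_\cA,L_\cP\}\big]=2n-\E|L_\cA-L_\cP|.
\]
The expected number of applicants still active after Stage~1 is at most $n4^{-t_1}+2t_1=o(n)$. Condition on which pairs became inactive. Their contributions to $L_\cA-L_\cP$ are then independent and uniform on $\{-1,0,1\}$. By the central limit theorem,
\[
\E|L_\cA-L_\cP|=(1+o(1))\sqrt{2/\pi}\,\sqrt{2n/3}=(c_0+o(1))\sqrt n.\tag*{$\square$}
\]

\subsection{Proof of Lemma~\ref{lem:lowint}}

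Let $N$ be the number of interviews. Let $L_X(t)$ count the $X$-likes among the first $t$ interviews, continuing with fresh fair coins for $t>N$. Put $k=\lceil20\log n\rceil$. By Hoeffding's inequality and a union bound, the following hold for both sides $X$, except with probability $O(n^{-2})$.
\begin{itemize}
\item[(T1)] For all $t\le3n$, we have $|2L_X(t)-t|\le n^{0.6}$.
\item[(T2)] Within the first $3n$ interviews, consider the first $h\ge1$ interviews of any agent. The number of $X$-likes among them differs from $h/2$ by less than $\sqrt{hk}/2$.
\end{itemize}
For (T2), index the positions by first appearance, so that at most $4n$ agents are involved. By (T2), an agent with at least $k$ interviews likes someone.

In each case below we find a side $Y$ and a number $k'$ such that, except with probability $O(n^{-2})$, either $N>3n$ or $L_Y(N)\ge n-k'$. Let $\tau$ be the first time that $L_Y$ reaches $n-k'$. Then (T1) gives $N\ge\tau$ except with probability $O(n^{-2})$. Since $\E\tau^2=O(n^2)$, Cauchy--Schwarz gives $\E N\ge\E\tau-O(1)$. So assume (T1), (T2) and $N\le3n$.

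\paragraph{The case $m>n$.}
Take $Y=\cA$. The matching contains $n-|S_\cA|$ $\cA$-likes. If $|S_\cP|\ge k$, then by \eqref{eq:biclique} every member of $S_\cA$ has a like outside the matching. Hence $L_\cA(N)\ge n$.

Otherwise, fix an unmatched position $p$, and let $h$ be its number of interviews. Every member of $S_\cA$ interviewed $p$. None of them liked it, as that pair would block. By (T2), there are at least $|S_\cA|-\sqrt{hk}$ $\cA$-likes at $p$. Consequently,
\[
L_\cA(N)\ge n-\sqrt{hk},\qquad L_\cP(N)\ge n-k+(h-\sqrt{hk})/2.
\]
If $h>n^{2/3}$, the second bound and (T1) give $L_\cA(N)\ge n$. So we may take $k'=\lceil n^{1/3}\sqrt k\rceil$. Then $\E\tau=2(n-k')=2n-o(\sqrt n)$.

\paragraph{The case $m=n$.}
Let $X$ be a side for which $s=|S_X|$ is smallest. By \eqref{eq:biclique}, $s\le\sqrt{3n}$. Let $W$ be the number of $X$-likes outside the matching, so that $L_X(N)=n-s+W$. If $s\ge k$, then \eqref{eq:biclique} and (T2) give $W\ge s$. In all cases, therefore,
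\begin{equation}\label{eq:LX}
L_X(N)\ge n-k.
\end{equation}

For either side $X'$, let $Q_{X'}(t)$ count the $X'$-likes among the first $t$ interviews that share an agent with an earlier $X'$-like. A like counted by $Q_X$ is either outside the matching or adjacent to an $X$-like outside it. Hence $Q_X(N)\le3W$, and
\begin{equation}\label{eq:QX}
L_X(N)\ge n-\sqrt{3n}+Q_X(N)/3.
\end{equation}

Fix $0<\gamma<1/2$ and put $t_0=\lceil(4/3+\gamma)n\rceil$. By \eqref{eq:LX} and (T1), we have $N>t_0$. Call an interview \emph{fresh} if neither of its agents took part in an earlier like of either kind. A fresh interview is a like of some kind with probability $3/4$, and this can happen at most $n$ times. Every other interview increases $Q_\cA+Q_\cP$ with probability at least $1/2$. So, outside an event of probability $e^{-\Omega(n)}$, at most $(4/3+\gamma/3)n$ interviews are fresh and
\[
Q_\cA(t_0)+Q_\cP(t_0)\ge\gamma n/4.
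\]

Let $Y$ be a side with the smaller value of $Q(t_0)$, or an arbitrary side if the algorithm stops earlier. This choice is determined by time $t_0$. If $X=Y$, then $L_Y(N)\ge n-k$ by \eqref{eq:LX}. If $X\ne Y$, then $Q_X(N)\ge\gamma n/8$, and \eqref{eq:QX} and (T1) give $L_Y(N)\ge n$. So we may take $k'=k$.

The event $\tau\le t_0$ has probability $e^{-\Omega(n)}$. Conditioning on the first $t_0$ interviews, we obtain
\begin{align*}
\E\tau&=t_0+2\big(n-k-\E L_Y(t_0)\big)-o(1)\\
&\ge2n-2k-\E|L_\cA(t_0)-L_\cP(t_0)|-o(1)=2n-(1+o(1))\sqrt{t_0/\pi}.
\end{align*}
Letting $\gamma\to0$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:lowround}}

Draw in advance, for each agent, the fair coins that decide whether it likes the first, second, and later partners that it interviews. Put $h=\lfloor\log n-2\log\log n\rfloor$. Except with probability $e^{-\Omega(\log^2n)}$, each side has more than $h$ agents whose first $h$ coins are all negative. If the algorithm stopped within $h$ rounds, none of these agents would be content. By \eqref{eq:biclique}, each of them would have had more than $h$ interviews, which is impossible in $h$ rounds.\qed

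\section{Deferred Proofs from Section~\ref{sec:gen}}\label{app:gen}

\subsection{Proof of Lemma~\ref{lem:reduce}}

Give every original agent a private dummy on the other side. Each side then has $n$ agents. An original agent has mean value $2$ for its dummy, and means $3,4,\dots$ for its listed partners from worst to best. A dummy has mean $2$ for its owner. All other means are $1$.

Every value is uniform within $1/4$ of its mean, except for the applicant's value in a noisy pair. If the mean of that value is $V$, it is uniform on
\[
[\tfrac34,\tfrac54],\qquad[V-\tfrac18,V],\qquad[V,V+h]
\]
with probabilities $\varphi$, $\frac12-\varphi$ and $\frac12$ respectively. Here $h=4\varphi(V-1)+\frac18-\frac\varphi4$, which lies in $(0,\frac14]$. This distribution is continuous, and its mean and median are both $V$. Identifying the first case with failure gives (i).

A dummy always strictly prefers its owner to everyone else. In an interim-stable matching, each original agent therefore has utility at least $7/4$, since otherwise it would block with its dummy. Matched pairs have interviewed. So each original agent is matched either to its dummy or through a listed pair that did not fail.

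On all such pairs, interviewed or not, interim utilities are within $1/4$ of the means. They therefore respect the lists. A blocking pair of the market after failures would also block in interim utility, which proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:block}}

Every present applicant is matched, because she has a private output. Every $p_s$ is matched, because $a_s$ is present, ranks it first, and that pair cannot fail. This proves the first claim.

For the second claim, consider the following matching.
\begin{itemize}
\item The pairs of the batch of epoch $e$ that did not fail are matched.
\item The applicants of the failed pairs take $o_{e,1},\dots,o_{e,F}$, in order of index.
\item The positions of the failed pairs take $g_{e,1},\dots,g_{e,F}$, in order of index. Every other present $g$ takes her private output.
\item For $0\le e'<e$, applicant $a_{e'R+t}$ takes $o_{e',t}$.
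\end{itemize}
Every present $a_h$ with $h>eR$ holds a position from epoch $e$ of her list. She prefers it to all positions from later epochs, and the $g$'s of later epochs are absent. So no pair from a later epoch blocks.

Apart from those pairs, a position $p_s$ can prefer only an applicant $g_{e,t}$ who holds an earlier internal position. An output $o_{e',t}$ with $e'\le e$ can prefer only applicants who hold an earlier output of epoch $e'$ or their internal position of epoch $e'$. All of these applicants prefer their own partners. Private outputs are ranked last. The matching is therefore stable, and by (F1) the same outputs are on in every stable matching.

In particular, in any stable matching $o_{e,R}$ is vacant, so no pair of a later batch is matched. Also, $g_{e,R}$ holds her private output, so every $p_s$ has a partner it prefers to $g_{e,R}$. That partner is either $a_{s+eR}$ or one of $g_{e,1},\dots,g_{e,R-1}$.\qed

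\subsection{Proof of Lemma~\ref{lem:ring}}

For each $w$, consider the map that places the number $\delta_w$ in coordinate $\nxt(w,\sgn\delta_w)$. It is $1$-Lipschitz into $\ell_1$, so $\Phi$ is a $\frac23$-contraction. At the fixed point, $\|\delta\|_1\le6+\frac23\|\delta\|_1$ and $\sum_v\delta_v=\frac23\sum_v\delta_v$. This gives the claims about the norm and the sum.

The fixed point solves $(3I-2Q)\delta=3z$ for some $0/1$ matrix $Q$. Modulo $2$, the matrix is the identity and $3z$ is the all-ones vector. By Cramer's rule, each $\delta_v$ is a ratio of odd integers, and so it is nonzero.

If all pointers of $v-1$ and $v+1$ point away from $v$, then $\delta_v=z_v$. Suppose instead that they all point to $v$, and that all pointers of $v-2$ and $v+2$ point to $v+3$. Then
\[
\delta_{v-1}+\delta_{v+1}=-2z_v+\tfrac23\delta_v,\qquad \delta_v=z_v+\tfrac23(\delta_{v-1}+\delta_{v+1}),
\]
which gives $\delta_v=-\frac35z_v$. So both signs occur.\qed

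\subsection{Proof of Lemma~\ref{lem:module}}

We use induction on the height, and fix a stable matching. We first establish the following property of the core.

\begin{quote}
$(*)$ Suppose that exactly the setup wires of epochs $1,\dots,e$ are on. Then, for each output $w$ of epoch $e$, the wire $r_w$ is on iff $w$ lies in a true rail. Moreover, every batch of every cell in $\Lambda(M,e)$ has at least $B-R$ matched pairs.
\end{quote}

At a leaf, $(*)$ follows from Lemma~\ref{lem:block} and the definition of a good pattern.

\paragraph{Property $(*)$ at height $j\ge1$.}
Put $q=2e-1$, and let $\frac32qT'+d_v$ be the number of on inputs of site $v$. Then $qT'+u_v$ inputs of $M_v$ are on, where $u_v=\lceil2d_v/3\rceil$. By induction, the on outputs of $M_v$ are the first $qT'+u_v$ in its canonical order.

If $u_w=0$, then $M_w$ has $qK$ on wires feeding each of the two neighboring sites. In general, these two counts change by at most $|u_w|$ in total. By the choice of the number of setup wires, $d_v$ equals $z_v\Delta$ plus the changes in the two counts that feed site $v$. Hence
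\[
\|d\|_1\le6\Delta+\|u\|_1\le6\Delta+\tfrac23\|d\|_1+6.
\]
So $\|d\|_1\le18\Delta+18$, and $|u_w|\le12\Delta+13\le K$ for every $w$.

In this range the changes are explicit. If $u_w>0$, then $(u_w-\kappa)^+$ wires are on in the true control rail of epoch $q+1$. If $u_w<0$, then $(|u_w|-\kappa)^+$ wires are off in the false control rail of epoch $q$. No other control wire changes. In both cases the affected rail feeds site $\nxt(w,\sgn d_w)$, and the change differs from $\frac23d_w$ by at most $\kappa+1$. This last bound also holds when $u_w=0$. Therefore
\[
\|d-\Delta\,\Phi(d/\Delta)\|_1\le6(\kappa+1).
\]
Write $\delta^*=\delta(M,e)$. By Lemma~\ref{lem:ring} and \eqref{eq:param},
\begin{equation}\label{eq:close}
\|d-\Delta\delta^*\|_1\le18(\kappa+1)\le\eta\Delta.
\end{equation}

By \eqref{eq:eta} and \eqref{eq:close}, $u_v$ has the sign of $\delta^*_v$ and $\kappa<|u_v|\le K$. So the input count of each child lies strictly inside the epoch of its selected subcell. Part (b) for the children gives the claim about batches. Part (a) shows that in these epochs, for every $i\ge j$, the true rail is on and the false rail is off.

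By \eqref{eq:close}, all $(e,\delta^*,v)$-sensors are on. If $\delta\in\cS$ and $\delta\ne\delta^*$, then \eqref{eq:eta} provides a site $v$ with $d_v\le\Delta(\delta_v-3\eta)$. All $(e,\delta,v)$-sensors of that site are off. So only the terms with $\delta=\delta^*$ matter in \eqref{eq:formula}. One of them is satisfied exactly when $b$ is the XOR of the bits $\beta_i$ of the selected subcells. This proves $(*)$.

\paragraph{From the core to the module.}
The on outputs of the master form a prefix of its list. Fix an epoch $e$. If the prefix contains none of the wires $s_w,f_w$ of epoch $e$, then all outputs of that epoch are off. If it contains all of them, then all those outputs are on.

If it contains some but not all of them, then $(*)$ applies to epoch $e$. The wires $s_w$ then turn on the true rails by decreasing $i$, and the wires $f_w$ turn on the false rails by increasing $i$. In every case, the on outputs of the module form a prefix of the canonical order. Let $x'$ be its length.

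Every component other than the master has as many on outputs as on inputs. For gates and sites this holds because they have at least as many outputs as inputs. For blocks it is Lemma~\ref{lem:block}, and for children it is the induction hypothesis. Let $y$ be the number of returned wires that are on. Summing over these components shows that the master has $x'+y$ on outputs. It has $x+y$ on inputs.

These two numbers are equal unless the master has more on inputs than it has outputs. In that case all its outputs are on, so $x>x'=ET$, which is impossible. Hence $x'=x$, which proves (a).

Finally, if $(e-1)T<x<eT$, then some but not all outputs of epoch $e$ are on. The master's prefix then contains some but not all of the wires $s_w,f_w$ of epoch $e$. So $(*)$ applies and gives (b).\qed

\subsection{Proof of Lemma~\ref{lem:expose}}

Fix a batch, and let $I$ be the number of its pairs that the algorithm interviews. The process $Z$ is a martingale. It starts at $1/2+o(1)$ by the central limit theorem, and it changes only at interviews in this batch.

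Until the batch is exposed, at least $B/2-1$ pairs remain after each such interview. The two possible new values of $Z$ differ by a point mass of the binomial number of failures among those pairs, which is $O(\lambda^{-1/2})$. This proves the first claim. It also shows that each increment has conditional variance $O(\varphi/\lambda)=O(1/B)$.

Stop $Z$ at exposure, or when the algorithm ends. Its variance is then $O(\E I/B)$. By Chebyshev's inequality, exposure by leaving $[1/3,2/3]$ has probability $O(\E I/B)$. By Markov's inequality, so does $I\ge B/2$. Batches are disjoint, and every open leaf cell has an exposed batch. Summing over the batches proves the second claim.\qed

\subsection{Proof of Lemma~\ref{lem:waste}}

Fix a cell $c$ of height $j$. Reveal to the analysis the algorithm's random seed and all failures in blocks numbered below $j-1$. By \eqref{eq:xor}, this determines $\Lambda(c')$ for each of the twelve subcells $c'$. These sets are disjoint.

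Let $\tau$ be the first time at which a subcell becomes complete, and let $c_{v,\sigma}$ be that subcell. It is unique, because an interview opens at most one leaf cell. With the revealed information, $\tau$ is a stopping time.

Condition on this information and on the history through $\tau$, on the event that $\tau$ occurs. The pairs in blocks numbered $j-1$ that have not interviewed still fail independently with probability $\varphi$. So the bits $\beta_{j-1}$ of distinct leaf cells are conditionally independent. Each equals $1$ with probability given by the current value of $Z$ for its batch.

For every subcell $c'$, some leaf cell in $\Lambda(c')$ was not open before interview $\tau$. By Lemma~\ref{lem:expose}, the bit $\beta_{j-1}$ of that leaf cell takes each value with conditional probability at least $1/4$. By \eqref{eq:xor} and independence, the same holds for $\beta_{j-1}(c')$. These twelve bits are conditionally independent, so every routing has conditional probability at least $4^{-12}=\rho$. By Lemma~\ref{lem:ring}, the subcell $c_{v,\sigma}$ is therefore unselected with conditional probability at least $\rho$.

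If $c$ is complete, then $\tau$ occurs and the six selected subcells are complete. So the expected number of complete subcells of $c$ is at least
\[
6\Pr[c\text{ is complete}]+\rho\Pr[\tau\text{ occurs}]\ \ge\ (6+\rho)\Pr[c\text{ is complete}].
\]
Each cell of height $j-1$ is a subcell of exactly one cell of height $j$. Summing over $c$ proves the lemma.\qed

\end{document}
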